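\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact boundedness threshold and global amplitude death for coupled complex Ginzburg-Landau systems with saturable nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
Abstract
\end{center}
We study two complex Ginzburg-Landau equations coupled through a saturable nonlinearity with cross-phase modulation (XPM) parameters $\alpha_1,\alpha_2$. Existing conditions for bounded dynamics and amplitude death in this system assume that each wavefunction consists of one Fourier mode. We treat the full partial differential equations, in any dimension and for any dispersion coefficients. We first prove that all solutions are bounded if and only if the linear gain is below an explicit threshold. In units of the saturation level, this threshold is $(1-\alpha_1\alpha_2)/(2-\alpha_1-\alpha_2)$ when both XPM parameters are less than one, and $1$ otherwise. It is strictly larger than the published value whenever $\alpha_1\neq\alpha_2$ and $\alpha_1+\alpha_2<2$. We also find the fastest possible growth above the threshold and, on periodic domains, the rate at which the absorbing set expands as the threshold is approached. We then prove a global criterion for amplitude death on periodic domains, which applies to chaotic solutions as well as regular ones. For fixed $\alpha_2\geq0$ and large $\alpha_1$, the first wavefunction decays exponentially whenever the mean intensity of the second stays above a constant multiple of $1/\alpha_1$. This order is optimal when $\alpha_2>1$. Finally, every attractor of the scalar equation that avoids the zero state gives an amplitude death state of the system once $\alpha_1$ is large.

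\section{Introduction}

The complex Ginzburg-Landau (GL) equation is a basic model for oscillatory media, with applications from fluid convection to laser physics \cite{AK}. Its solutions range from plane waves to spatiotemporal chaos, which has been both simulated \cite{Shr} and established analytically \cite{TZ}. For cubic nonlinearity, absorbing sets on large and unbounded domains have been obtained by weighted energy estimates \cite{MS,M97,M98}.

Coupled GL equations describe interacting waves, such as the two polarizations of a laser field \cite{SM}. They can exhibit amplitude death, in which a wavefunction decays to zero despite linear gain. This has been produced by delayed coupling \cite{TKH}. Van Gorder, Krause, Brosa Planella and Burton \cite{VKPB} introduced a GL system with saturable nonlinearity and observed amplitude death caused by cross-phase modulation (XPM) alone. Since saturation caps the nonlinear loss, their system also has unbounded solutions. They proposed a threshold $\overline\epsilon$ on the gain for bounded dynamics, together with local criteria for amplitude death. Van Gorder, Krause and Kwiecinski \cite{VKK} extended these calculations to general nonlinearities.

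The analysis in \cite{VKPB,VKK} assigns one Fourier mode to each wavefunction, which reduces the problem to planar dynamics. The simulated solutions, however, are often chaotic and involve many modes. We know of no proof of either type of criterion for general solutions, and the aim of this paper is to supply such results.

Related rigorous work concerns other mechanisms. B\'egout and D\'iaz \cite{BD} prove finite time extinction for a scalar GL equation whose damping is singular at zero amplitude. In unbalanced fast reaction limits, one component can vanish while the other follows a scalar equation \cite{IMMN,T23,T26}. Our estimate \eqref{shadow} is in the same spirit. Those results, however, concern nonnegative solutions with one diffusing component, whereas we need estimates for all time at finite coupling and have no comparison principle.

We borrow several tools. Weighting the components of a Lyapunov function is classical for Lotka-Volterra systems \cite{Goh}, and our spatial weights follow \cite{MS,M97}. We obtain analyticity by the parameter method of Angenent \cite{Ang} and combine it with an inequality of Kovrijkine \cite{Kov}. Analyticity is used in a similar way in control theory \cite{EMZ}.

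The paper proceeds as follows. Section \ref{system} recalls the model and records a smoothing estimate. In Section \ref{bounded} we determine the exact threshold for bounded dynamics (Theorem \ref{T1}) and the size of the absorbing set (Theorem \ref{T2}). In Section \ref{death} we bound the growth rate of one wavefunction along every solution (Theorem \ref{T3}), and deduce amplitude death from conditions on the initial data (Theorem \ref{T4}). Section \ref{dis} discusses the results and their limits.

\section{The saturable GL system and its smoothing property}\label{system}

Let $X=|u|^2$, $Y=|v|^2$ and $I=X+Y$. The system of \cite{VKPB} is
\be\label{sys}
\begin{aligned}
u_t&=\epsilon u+(1+ia)\nabla^2u-(1-ib)N_1u, & N_1&=(X+\alpha_1Y)\,g(I),\\
v_t&=\epsilon v+(1+ia)\nabla^2v-(1-ib)N_2v, & N_2&=(\alpha_2X+Y)\,g(I),
\end{aligned}
\ee
where $g(s)=(1+\mu s^n)^{-1/n}$. Throughout, $\epsilon,\mu>0$, $n\geq1$ is an integer, and $a,b,\alpha_1,\alpha_2$ are real. The function $h(s)=sg(s)$ increases to the saturation level $m=\mu^{-1/n}$. From $h(s)=m(1+\mu^{-1}s^{-n})^{-1/n}$ we have
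\be\label{tail}
m-h(s)\sim\frac{m}{n\mu s^n}\quad(s\to\infty),\qquad 0<m-h(s)\leq C(1+s)^{-n}.
\ee
Here and below, $C$ and $c$ are positive constants which may change from line to line.

The $N_j$ are bounded, and the nonlinear terms are real analytic and globally Lipschitz. Bounded uniformly continuous data on $\mathbb R^d$ therefore give unique global solutions, smooth for $t>0$. The same holds for $L^2$ data on the periodic box $\mathbb T=(\mathbb R/L\mathbb Z)^d$. On $\mathbb T$ we write $\av f$ for the spatial mean, $\|f\|^2=\av{|f|^2}$, $|B|$ for normalized measure, and $k_0=2\pi/L$.

The kernel of $e^{\tau(1+ia)\nabla^2}$ has modulus $AG_\tau$, where $A=(1+a^2)^{d/4}$ and $G_\tau$ is the kernel of $e^{\tau(1+a^2)\nabla^2}$. Suppose that $z$ is bounded on finite time intervals and $|z_t-(1+ia)\nabla^2z|\leq\Lambda|z|$. Iterating Duhamel's formula and using $G_\tau*G_s=G_{\tau+s}$ gives $|z(t+\tau)|\leq Ae^{A\Lambda\tau}G_\tau*|z(t)|$. By Jensen's inequality,
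\be\label{smooth}
|z(t+\tau)|^2\leq A^2e^{2A\Lambda\tau}\,G_\tau*|z(t)|^2 .
\ee
This applies to $u$, to $v$, and to differences of solutions. On $\mathbb T$ it gives
\be\label{smoothT}
\|z(t+\tau)\|_\infty\leq C\|z(t)\|,\qquad \tfrac12\leq\tau\leq1,
\ee
which extends to $L^2$ data by density.

\section{Bounded and unbounded dynamics}\label{bounded}

The Lyapunov function used in \cite{VKPB} is the total intensity $I$, which leads to the threshold
\be
\overline\epsilon=m\min\left\{1,\frac{2+\alpha_1+\alpha_2}{4}\right\}.
\ee
The general condition in \cite{VKK} gives the same value for \eqref{sys}. This threshold depends only on $\alpha_1+\alpha_2$, so it cannot detect asymmetry. We shall instead weight the two intensities, and show with explicit solutions that the resulting threshold is exact.

\subsection{Choice of a weighted intensity}\label{weights}

Put $p=1-\alpha_1$ and $q=1-\alpha_2$, and define
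\be\label{star}
\epsilon_*=\kappa m,\qquad
\kappa=\begin{cases}
1-\dfrac{pq}{p+q}=\dfrac{1-\alpha_1\alpha_2}{2-\alpha_1-\alpha_2}, & \alpha_1<1\ \text{and}\ \alpha_2<1,\\[8pt]
1, & \text{otherwise}.
\end{cases}
\ee
For weights $w_1,w_2>0$ let $E=w_1X+w_2Y$. Then
\be
w_1N_1X+w_2N_2Y=Q\,g(I),\qquad Q=EI-(w_1p+w_2q)XY .
\ee
There are three cases.

If $p,q>0$, take $(w_1,w_2)=(q^2,p^2)$. Since $EI=(qX-pY)^2+(p+q)^2XY$, we obtain
\be\label{square}
Q=\kappa EI+(1-\kappa)(qX-pY)^2\geq\kappa EI .
\ee

If $\min\{p,q\}<0$ or $p=q=0$, choose the weights so that $w_1p+w_2q\leq0$. Then $Q\geq EI=\kappa EI$.

The remaining case is $q=0<p$, or its mirror image, and we call these parameters \emph{borderline}. Take $(w_1,w_2)=(\eta,1)$ with $\eta$ small. Since $XY\leq EI$, we have $Q\geq(1-\eta p)EI$.

Thus for every $\kappa'<\kappa$ there are weights with $Q\geq\kappa'EI$, and we may take $\kappa'=\kappa$ unless the parameters are borderline. As $E$ is comparable to $I$, \eqref{tail} gives
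\be\label{point}
\epsilon E-Qg(I)\leq(\epsilon-\kappa'm)E+\kappa'E\,(m-h(I))\leq(\epsilon-\kappa'm)E+C_1(1+E)^{1-n},
\ee
where $C_1>0$ is independent of $\epsilon$.

\subsection{The exact threshold for an absorbing set}

Let $\rho(\mathbf x)=e^{-\sigma|\mathbf x-\mathbf x_0|}$ with $0<\sigma\leq1$, so that $|\nabla\rho|\leq\sigma\rho$. Integration by parts on $\mathbb R^d$ gives
\[
\mathrm{Re}\int\rho\,\bar u\,(1+ia)\nabla^2u\leq\int\rho\left(-|\nabla u|^2+\sigma\sqrt{1+a^2}\,|u||\nabla u|\right)\leq\frac{(1+a^2)\sigma^2}{4}\int\rho|u|^2,
\]
and likewise for $v$. Together with \eqref{point}, this yields
\be
\frac{d}{dt}\int\rho E\leq\left(2(\epsilon-\kappa'm)+\frac{(1+a^2)\sigma^2}{2}\right)\int\rho E+2C_1\int\rho .
\ee
Given any nonzero $\beta>2(\epsilon-\epsilon_*)$, choose $\kappa'$ and $\sigma$ so that the bracket is at most $\beta$. Since $G_1(\mathbf x_0-\cdot)\leq C\rho$, estimate \eqref{smooth} shows that $I(\mathbf x_0,t+1)\leq C\int\rho E(t)$. Gronwall's inequality now gives, uniformly in $\mathbf x_0$,
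\be\label{upper}
\|I(t)\|_\infty\leq C+Ce^{\beta t}\left(1+\|I(0)\|_\infty\right).
\ee
For $t\leq1$ this follows directly from \eqref{smooth}. When $\epsilon<\epsilon_*$ we can take $\beta<0$.

For the converse, consider spatially uniform solutions. If $p,q>0$, then $N_1=N_2=\kappa h(I)$ on the ray $qX=pY$, so this ray is invariant. In all other cases take $v=0$, so that $N_1=h(I)=\kappa h(I)$. Either way,
\be\label{ray}
\frac{dI}{dt}=2\left(\epsilon-\kappa h(I)\right)I .
\ee
If $\epsilon\geq\epsilon_*$, then $\epsilon-\kappa h(I)>0$ for all $I$. Hence every positive solution of \eqref{ray} tends to infinity, with $(\log I)'\to2(\epsilon-\epsilon_*)$. We have proved the following.

\begin{theorem}\label{T1}
Consider \eqref{sys} on $\mathbb R^d$ or on $\mathbb T$, with $d\geq1$, $\epsilon>0$, and any real $a,b,\alpha_1,\alpha_2$. All solutions are bounded if and only if $\epsilon<\epsilon_*$. In that case there is an $R$ such that every solution satisfies $\|I(t)\|_\infty\leq R$ after a time depending only on the size of its data. If $\epsilon\geq\epsilon_*$, the maximum over all solutions of $\limsup_{t\to\infty}t^{-1}\log\|I(t)\|_\infty$ equals $2(\epsilon-\epsilon_*)$.
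\end{theorem}

Comparing the two thresholds, we find
\be
\frac{\epsilon_*-\overline\epsilon}{m}=\begin{cases}
\dfrac{(\alpha_1-\alpha_2)^2}{4(2-\alpha_1-\alpha_2)}, & \max\{\alpha_1,\alpha_2\}<1,\\[8pt]
\dfrac{2-\alpha_1-\alpha_2}{4}, & \max\{\alpha_1,\alpha_2\}\geq1,\ \ \alpha_1+\alpha_2<2,\\[6pt]
0, & \alpha_1+\alpha_2\geq2 .
\end{cases}
\ee
Theorem \ref{T1} therefore confirms the value in \cite{VKPB} when $\alpha_1=\alpha_2$ or $\alpha_1+\alpha_2\geq2$, and corrects it in every other case. For example, $(\alpha_1,\alpha_2)=(0,1)$ gives $\overline\epsilon=3m/4$ and $\epsilon_*=m$. For $\overline\epsilon<\epsilon<\epsilon_*$ the total intensity can increase at arbitrarily large amplitude, but such growth is always transient.

\subsection{Size of the absorbing set on a periodic domain}

We now work on $\mathbb T$, with parameters that are not borderline and with $\delta=\epsilon_*-\epsilon\geq0$. Constants in this subsection are independent of $\epsilon\in(0,\epsilon_*]$. For $\delta>0$, equation \eqref{ray} has the equilibrium
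\be
\zeta=\frac{\epsilon}{(\kappa^n-\mu\epsilon^n)^{1/n}}\sim\left(\frac{\epsilon_*}{n\mu\delta}\right)^{1/n}\quad(\delta\to0).
\ee
For $\delta=0$, \eqref{tail} and \eqref{ray} give $(I^n)'\to2\epsilon_*/\mu$. We shall show that spatial structure cannot produce larger orders of magnitude than these.

Let $Z=(\sqrt{w_1}\,u,\sqrt{w_2}\,v)$, $M=\av E=\av{|Z|^2}$ and $D=\av{|\nabla Z|^2}$. By \eqref{point},
\be\label{mean}
\tfrac12M'\leq-D-\delta M+C_1\av{(1+E)^{1-n}}.
\ee
Suppose that $M\geq8C_1/k_0^2$. If $D\geq C_1$, the right side is at most $-\delta M$. If $D<C_1$, Poincar\'e's inequality gives $\av{|Z-\av Z|^2}\leq D/k_0^2\leq M/8$, and so $|\av Z|^2\geq M/2$. On the set $\{E<M/8\}$ we then have $|Z-\av Z|^2\geq M/8$. This set therefore has measure at most $8D/(k_0^2M)\leq D/C_1$, and its contribution to \eqref{mean} is absorbed by $-D$. In both cases $\frac12M'\leq-\delta M+C_1(M/8)^{1-n}$, that is,
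\[
(M^n)'\leq-2n\delta M^n+C\qquad\text{whenever }M\geq8C_1/k_0^2 .
\]
Hence $M^n\leq e^{-2n\delta t}M(0)^n+C/\delta$ if $\delta>0$, and $M^n\leq M(0)^n+C(1+t)$ if $\delta=0$. By \eqref{smoothT}, $\|I(t+1)\|_\infty\leq CM(t)$.

When $n=1$ and $\delta>0$ we can also obtain a sharp constant for the mean intensity. Let $p,q>0$, and put $H=qX-pY$, $P=\epsilon(1-I/\zeta)$ and $\gamma_0=\epsilon pq/(1+\mu\zeta)$. We have $E=pqI+(q-p)H$ and $\epsilon(1+\mu I)-\kappa I=P$, so \eqref{square} gives
\be\label{form}
(1+\mu I)\left[\epsilon E-Qg-\gamma_0(\zeta-I)\right]=-\frac{pq}{\kappa}P^2+(q-p)PH-(1-\kappa)H^2 .
\ee
This form is nonpositive when $\kappa(p-q)^2\leq4pq(1-\kappa)$, which is equivalent to $(p-q)^2\leq pq(p+q)$. If instead $\alpha_1+\alpha_2\geq2$, take $E=I$ and $\gamma_0=\epsilon/(1+\mu\zeta)$. Then $Q\geq I^2$, and the left side of \eqref{form} is at most $-P^2$. In either case $\frac12M'\leq\gamma_0(\zeta-\av I)$, which we integrate in time using $M\geq0$. Collecting these estimates gives the following.

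\begin{theorem}\label{T2}
Consider \eqref{sys} on $\mathbb T$, with parameters that are not borderline.
\begin{enumerate}
\item[(i)] For $\epsilon<\epsilon_*$, the infimum $R(\epsilon)$ of the admissible values of $R$ in Theorem \ref{T1} satisfies $\zeta\leq R(\epsilon)\leq C(\epsilon_*-\epsilon)^{-1/n}$. It therefore has exact order $(\epsilon_*-\epsilon)^{-1/n}$ as $\epsilon\to\epsilon_*$.
\item[(ii)] For $\epsilon=\epsilon_*$, every solution has $\|I(t)\|_\infty=O(t^{1/n})$, and this rate is attained.
\item[(iii)] Let $n=1$ and $\epsilon<\epsilon_*$. Suppose that $\alpha_1+\alpha_2\geq2$, or that $p,q>0$ and $(p-q)^2\leq pq(p+q)$. Then the maximum over all solutions of $\limsup_{T\to\infty}T^{-1}\int_0^T\av I\,dt$ equals $\epsilon/(\kappa-\mu\epsilon)$.
\end{enumerate}
\end{theorem}

\section{Amplitude death for general spatial profiles}\label{death}

We next consider the extinction of $u$. The results for $v$ follow by exchanging the indices. The difficulty is that $u$ is damped by $v$ only where $v$ is not small, and a chaotic $v$ may have moving zeros and deep troughs. We shall show that $v$ is close to a solution of the scalar equation, that such solutions can be small only on sets of small measure, and that diffusion prevents $u$ from surviving on those sets.

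Throughout this section we work on $\mathbb T$ and assume
\be\label{range}
0<\epsilon<m,\qquad\alpha_1\geq2,\qquad\alpha_2\geq0 .
\ee
Constants may depend on $\epsilon,a,b,\mu,n,d,L$, but \emph{not on $\alpha_1$ or $\alpha_2$}.

\subsection{Comparison with the scalar equation}

We have the energy identity
\be\label{energy}
\frac12\frac{d}{dt}\|u\|^2=\epsilon\|u\|^2-\|\nabla u\|^2-\av{N_1X},
\ee
and its counterpart for $v$. Since $N_1,N_2\geq0$, both $e^{-\epsilon t}\|u\|$ and $e^{-\epsilon t}\|v\|$ are nonincreasing. With unit weights $Q\geq I^2$, so $\av I'\leq-2(m-\epsilon)\av I+C$. There is thus a constant $R_0$ such that every solution satisfies
\be\label{ball}
\av I\leq R_0^2\qquad(t\geq t_0),
\ee
where $t_0$ depends on the data.

Let $S_\tau$ be the flow on $L^2(\mathbb T)$ of the scalar equation
\be\label{scalar}
\psi_t=\epsilon\psi+(1+ia)\nabla^2\psi-(1-ib)h(|\psi|^2)\psi .
\ee
The wavefunction $v$ solves \eqref{scalar} with the additional term $-(1-ib)f$, where $f=(N_2-h(Y))v$. Now
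\[
N_2-h(Y)=\alpha_2Xg(I)-\left[h(Y)-Yg(I)\right],
\]
and the bracket lies between $0$ and $h(I)-Yg(I)=Xg(I)$. Using $Xg(I)\leq m$ and $N_1\geq\alpha_1Yg(I)$, we obtain
\[
|f|^2\leq(1+\alpha_2^2)X^2Yg(I)^2\leq m\,\frac{1+\alpha_2^2}{\alpha_1}\,N_1X .
\]
By \eqref{energy}, $\int_t^{t+\tau}\av{N_1X}\leq\frac12e^{2\epsilon\tau}\|u(t)\|^2$. The nonlinearity in \eqref{scalar} is globally Lipschitz, so Gronwall's inequality gives
\be\label{shadow}
\|v(t+\tau)-S_\tau v(t)\|\leq C_\tau\,\Gamma^{-1/2}\|u(t)\|,\qquad\Gamma=\frac{\alpha_1}{1+\alpha_2^2},
\ee
with $C_\tau$ nondecreasing in $\tau$. No smallness of $u$ is required.

\subsection{The set on which a scalar solution is small}

Let $\|\psi_0\|\leq R_0$ and $\psi=S_1\psi_0$. We first show that there is a constant $r_0>0$ such that $\psi$ extends holomorphically to the complex ball of radius $r_0$ about each real point, with
\be\label{holo}
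|\psi|\leq M_*:=C\|\psi_0\|\quad\text{on these balls.}
\ee

For $0\leq\tau\leq\frac12$, let $W(\tau)\in\mathbb R^2$ consist of the real and imaginary parts of $S_{\tau+1/2}\psi_0$. By \eqref{smoothT}, $|W|\leq C\|\psi_0\|\leq CR_0$. Moreover $W_\tau=\mathsf B\nabla^2W+F(W)$, where $\mathsf B$ is the real matrix representing $1+ia$ and $F$ is real analytic. Hence $F$ is holomorphic and Lipschitz on a fixed convex neighborhood $\mathcal U\subset\mathbb C^2$ of the real disc of radius $CR_0$. For $\xi\in\mathbb C^d$ with $|\xi|\leq1$, define
\[
\Phi_\xi(V)(\tau)=e^{\tau\mathsf B\nabla^2}W(0)+\int_0^\tau\left[\xi\cdot\nabla e^{(\tau-s)\mathsf B\nabla^2}V(s)+e^{(\tau-s)\mathsf B\nabla^2}F(V(s))\right]ds
\]
on continuous periodic functions with values in $\mathcal U$. On $L^\infty$, the operators $e^{s\mathsf B\nabla^2}$ and $\nabla e^{s\mathsf B\nabla^2}$ have norms at most $C$ and $Cs^{-1/2}$. For a large fixed $\beta$, the map $\Phi_\xi$ therefore has Lipschitz constant at most $\frac12$ in the norm $\sup_\tau e^{-\beta\tau}\|V(\tau)\|_\infty$.

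Since $\Phi_0(W)=W$, the first iterate $\Phi_\xi(W)$ is within $C|\xi|\|\psi_0\|$ of $W$, and all later iterates are within twice this distance. For $|\xi|\leq2r_0$, with $r_0$ small, they take values in $\mathcal U$ and converge uniformly. Their limit $V^\xi$ is holomorphic in $\xi$ and bounded by $C\|\psi_0\|$. For real $\xi$, uniqueness of the fixed point gives $V^\xi(\mathbf x,\tau)=W(\mathbf x+\tau\xi,\tau)$. Taking $V^\xi_1+iV^\xi_2$ at $\tau=\frac12$ proves \eqref{holo}.

We now use Lemma 1 of \cite{Kov}, in rescaled form. Let $J$ be a real interval of length $l$ and let $s_0\in J$. Suppose that $\phi$ is holomorphic with $|\phi|\leq M_*$ in the disc of radius $5l$ about $s_0$, and that $\phi(s_0)\neq0$. Then for every $J'\subset J$ of Lebesgue measure $l'>0$,
\be\label{remez}
\sup_J|\phi|\leq\left(\frac{C_0l}{l'}\right)^{\log_2(M_*/|\phi(s_0)|)}\sup_{J'}|\phi|,
\ee
where $C_0\geq1$ is an absolute constant.

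Suppose that $\psi\neq0$, and put $\mathcal N=1+\log(M_*/\|\psi\|)\geq1$. Choose $\mathbf x_0$ with $|\psi(\mathbf x_0)|\geq\|\psi\|$. Following the reduction to one dimension which \cite{Kov} attributes to Nazarov, restrict $\psi$ to a segment of length $\sqrt dL$ starting at $\mathbf x_0$. Cover it by consecutive intervals $J_0,J_1,\dots$ of length $r_0/10$, whose number is bounded by a constant, and let $M_j=\max_{J_j}|\psi|$.

Apply \eqref{remez} with $J=J_j\cup J_{j+1}$, $J'=J_{j+1}$, and $s_0$ a point where $M_j$ is attained. This gives $\log(M_*/M_{j+1})\leq C\log(M_*/M_j)$. Since $M_0\geq\|\psi\|$, we get $M_j\geq M_*e^{-C\mathcal N}$ for every $j$. Next apply \eqref{remez} with $J=J_j$ and $J'=J_j\cap\{|\psi|<s\|\psi\|\}$, if the latter has measure $l'>0$. We find $e^{-C\mathcal N}\leq(C_0l/l')^{C\mathcal N}s$, and hence $l'\leq Cs^{c/\mathcal N}$. Summing over $j$ and integrating in polar coordinates about $\mathbf x_0$ gives
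\be\label{small}
\left|\{|\psi|<s\|\psi\|\}\right|\leq Cs^{c/\mathcal N},\qquad0<s\leq1 .
\ee

\subsection{A global criterion for extinction}

Let $\lambda(t)\geq0$ be the lowest eigenvalue of $-\nabla^2+N_1(\cdot,t)$ on $\mathbb T$. By \eqref{energy},
\be\label{decay}
\frac12\frac{d}{dt}\|u\|^2\leq(\epsilon-\lambda(t))\|u\|^2 .
\ee
We shall bound $\lambda$ from below in terms of
\be\label{Theta}
\Theta(t)=\frac{\alpha_1\|v(t)\|^2}{1+\alpha_2^2\|u(t-1)\|^2},\qquad\nu(t)=\epsilon+\log\frac{\|v(t-1)\|}{\|v(t)\|}\geq0 .
\ee

Fix $t\geq t_1:=t_0+1$ with $\Theta(t)\geq1$. Put $s=\Theta^{-1/4}$ and $\psi=S_1v(t-1)$. By \eqref{ball} and \eqref{shadow},
\[
\|v-\psi\|\leq Cs^2\|v\| .
\]
Suppose first that $s$ is below a suitably small constant $s_*\leq\frac14$. Then $\|\psi\|\geq\frac12\|v\|$, and \eqref{small} holds with $\mathcal N\leq C(1+\nu)$. Consider the set
\[
B=\{|v|<s\|v\|\}\cup\{I>1/s\}\subset\{|\psi|<4s\|\psi\|\}\cup\{|v-\psi|>s\|v\|\}\cup\{I>1/s\}.
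\]
By \eqref{small} and Chebyshev's inequality,
\[
|B|\leq Cs^{c/(1+\nu)}+Cs^2+R_0^2s\leq Cs^{c/(1+\nu)} .
\]
Outside $B$ we have $g(I)\geq(1+\mu^{1/n}I)^{-1}\geq cs$, so that
\[
N_1\geq\alpha_1Yg(I)\geq cs^3\alpha_1\|v\|^2\geq c/s .
\]
For $\phi\in H^1(\mathbb T)$, split $\|\phi\|^2$ into its parts on and off $B$. H\"older's inequality and the embedding $H^1\subset L^{2(d+1)/d}$ give
\[
\begin{aligned}
\|\phi\|^2&\leq C|B|^{1/(d+1)}\left(\|\phi\|^2+\|\nabla\phi\|^2\right)+Cs\av{N_1|\phi|^2}\\
&\leq Cs^{c/(1+\nu)}\left(\|\phi\|^2+\|\nabla\phi\|^2+\av{N_1|\phi|^2}\right).
\end{aligned}
\]
Therefore
\be\label{eig}
1+\lambda(t)\geq c\,\Theta(t)^{c/(1+\nu(t))}.
\ee
After decreasing $c$, this also holds for $s_*\leq s\leq1$, simply because $\lambda\geq0$.

The quantity $\nu$ may be large at individual times, but we can control its average over the times that matter. Write $\log_+x=\log\max\{1,x\}$, and let
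\[
\ell(t)=\log_+\left(\sqrt{\alpha_1}\,\|v(t)\|\right),\qquad\tilde\nu(t)=\epsilon+\ell(t-1)-\ell(t).
\]
Since $e^{-\epsilon t}\|v\|$ is nonincreasing, $\tilde\nu\geq0$. If $\Theta(t)\geq1$, then $\sqrt{\alpha_1}\|v(t)\|\geq1$, and so $\nu(t)\leq\tilde\nu(t)$. Thus \eqref{eig} implies, for all $t\geq t_1$,
\[
\log_+\Theta\leq C(1+\tilde\nu)\left(1+\log(1+\lambda)\right).
\]
Let $[\,\cdot\,]_T$ denote the average over $[t_1,T]$. The integral of $\ell(t-1)-\ell(t)$ telescopes and $\ell\geq0$, so $[\tilde\nu]_T\leq\epsilon+o(1)$ as $T\to\infty$. The Cauchy-Schwarz and Jensen inequalities now give
\[
\left[\sqrt{\log_+\Theta}\right]_T^2\leq C(1+\epsilon+o(1))\left(1+\log(1+[\lambda]_T)\right).
\]
This bounds $\liminf[\lambda]_T$ from below. We insert the bound into \eqref{decay} and pass to the supremum norm with \eqref{smoothT}. The constant in that last step depends on $\alpha_1$, but does not affect exponential rates. We reach the following criterion.

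\begin{theorem}\label{T3}
There is a constant $c>0$, depending only on $\epsilon,a,b,\mu,n,d,L$, such that under \eqref{range} every solution of \eqref{sys} on $\mathbb T$ satisfies
\be\label{main}
\limsup_{t\to\infty}\frac{\log\|u(t)\|_\infty}{t}\leq\epsilon+1-c\,e^{c\Sigma^2},\qquad
\Sigma=\liminf_{T\to\infty}\frac1T\int_1^T\sqrt{\log_+\Theta(t)}\,dt ,
\ee
where $\Theta$ is defined in \eqref{Theta}.
\end{theorem}

By \eqref{ball}, $\Theta\geq c\,\Gamma\|v\|^2$ at large times, where $\Gamma=\alpha_1/(1+\alpha_2^2)$. This gives three consequences.

First, suppose that $\|v\|^2\geq\eta$ on a set of times of lower density $\theta>0$. Then $\Sigma^2\geq\theta^2\log_+(c\,\Gamma\eta)$, so the right side of \eqref{main} is at most $\epsilon+1-c(\Gamma\eta)^{c\theta^2}$. For large $\Gamma$, the decay rate of $u$ is thus at least a positive power of $\Gamma$, whatever $v$ does at the other times.

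Second, if $u$ does not decay exponentially, then $\Sigma\leq C$. For large $\Gamma$ we have $\log\Theta\geq\frac14\log\Gamma$ whenever $\|v\|^2>\Gamma^{-1/2}$ and $t\geq t_1$. Together with \eqref{ball}, this gives
\be\label{exclusion}
\liminf_{T\to\infty}\frac1T\int_0^T\|v\|^2dt\leq\frac{C}{\sqrt{\log\Gamma}} .
\ee
So for large $\Gamma$, no solution keeps both time-averaged intensities of order one.

Third, there is a constant $K_0$ such that
\be\label{floor}
\liminf_{t\to\infty}\|v(t)\|^2>K_0\,\frac{1+\alpha_2^2}{\alpha_1}\quad\Longrightarrow\quad\|u(t)\|_\infty\to0\ \text{exponentially}.
\ee
For fixed $\alpha_2>1$, the order $1/\alpha_1$ here is optimal. Indeed, on the ray $qX=pY$ we have $N_1=N_2=\tilde\kappa h(I)$, where $\tilde\kappa=1-pq/(p+q)\in(1,\alpha_2)$. The equation $\tilde\kappa h(I)=\epsilon$ has a root $I\geq\epsilon/\alpha_2$. It gives a uniform solution in which $|u|$ is a positive constant and
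\[
|v|^2\geq\frac{\epsilon(\alpha_2-1)}{\alpha_2(\alpha_1+\alpha_2-2)} .
\]

\subsection{Extinction near attractors of the scalar equation}

We finally replace the hypothesis on the history of $v$ by one on the initial data. Call a compact invariant set $\mathcal K\subset L^2(\mathbb T)$ of \eqref{scalar} an \emph{attractor} if it uniformly attracts a neighborhood of itself. The dynamics on $\mathcal K$ are unrestricted. Suppose that $0\notin\mathcal K$, let $\mathcal D$ be a compact subset of its basin, and consider data with
\be\label{data}
v(0)\in\mathcal D,\qquad\|u(0)\|\leq R_1,\qquad\alpha_1\geq K\left(1+\alpha_2^2\|u(0)\|^2\right).
\ee
Here $R_1$ is arbitrary and $K\geq2$ is to be chosen. Constants may now also depend on $\mathcal K$, $\mathcal D$ and $R_1$, so we can enlarge $R_0$ and take $t_0=0$.

Let $U_r$ be the closed $r$-neighborhood of $\mathcal K$. Fix $r$ so small that $U_r$ is uniformly attracted and $\|\psi\|\geq r$ on $U_r$. By compactness of $\mathcal D$, there is a $T\geq1$ with $S_\tau(U_r\cup\mathcal D)\subset U_{r/2}$ for all $\tau\geq T$. We claim that, for large $K$ and all integers $k\geq0$,
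\[
v(kT)\in U_r\cup\mathcal D,\qquad\|u(t)\|\leq e^\epsilon\|u(0)\|\quad(0\leq t\leq kT).
\]

This is clear for $k=0$. Assume it up to some $k$. By \eqref{shadow} and \eqref{data}, for each $j\leq k$ we have $\|v((j+1)T)-S_Tv(jT)\|\leq CK^{-1/2}\leq r/2$, and so $v((j+1)T)\in U_r$. The monotonicity of $e^{-\epsilon t}\|u\|$ and $e^{-\epsilon t}\|v\|$ then gives, on $[0,(k+1)T]$,
\[
\|v(t)\|\geq re^{-\epsilon T},\qquad\|u(t)\|\leq e^{\epsilon(T+1)}\|u(0)\| .
\]
Hence $\Theta\geq cK$ and $\nu\leq C$ on $[1,(k+1)T]$, with constants independent of $k$. For large $K$, \eqref{eig} gives $\lambda\geq\epsilon+1$ there. By \eqref{decay},
\[
\|u(t)\|\leq e^{\epsilon}e^{-(t-1)}\|u(0)\|\qquad(1\leq t\leq(k+1)T).
\]
This closes the induction and shows that $u$ decays exponentially.

Given $r'>0$, choose $T'$ such that $S_\tau U_r\subset U_{r'}$ for $\tau\geq T'$. Apply \eqref{shadow} at $t=kT$ with $T'\leq\tau\leq T'+T$. Since $\|u(kT)\|\to0$, we obtain $\limsup\mathrm{dist}(v(t),\mathcal K)\leq r'$. We have shown the following.

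\begin{theorem}\label{T4}
Let $0<\epsilon<m$, and let $\mathcal K$ be an attractor of \eqref{scalar} with $0\notin\mathcal K$. For each compact subset $\mathcal D$ of its basin and each $R_1>0$, there is a $K$ with the following property. For every $\alpha_2\geq0$, and all $\alpha_1$ and data satisfying \eqref{data}, $u$ decays exponentially and uniformly in space, and $v$ converges to $\mathcal K$ in $L^2$.
\end{theorem}

Thus small $u(0)$ is extinguished once $\alpha_1$ exceeds a value independent of $\alpha_2$. Large $u(0)$ is extinguished once $\Gamma$ is large enough.

The simplest example of $\mathcal K$ is the circle of uniform oscillations $\sqrt\zeta\,e^{i(b\epsilon t+\theta_0)}$, where $h(\zeta)=\epsilon$. A relative perturbation $\phi$ of this state obeys the linearized equation
\[
\phi_t=(1+ia)\nabla^2\phi-(1-ib)\gamma(\phi+\bar\phi),\qquad\gamma=\zeta h'(\zeta)=\epsilon(1-\mu\epsilon^n)>0 .
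\]
At wavenumber $k$, the corresponding real $2\times2$ matrix has trace $-2(k^2+\gamma)$ and determinant $k^2\left[(1+a^2)k^2+2\gamma(1-ab)\right]$. If $(1+a^2)k_0^2+2\gamma(1-ab)>0$, all eigenvalues other than the simple phase mode have negative real part. The circle is then an attractor by linearized stability \cite{Hen} and \eqref{smoothT}, and its basin contains a neighborhood of every nonzero constant. This covers every $L$ when $ab\leq1$, the usual Benjamin-Feir-Newell range \cite{AK}. (The generic instability of plane waves asserted in \cite{VKPB} comes from a term $\epsilon\hat u$ in the linearization, which in fact cancels against the dispersion relation.)

\section{Discussion}\label{dis}

We have determined exactly when the saturable GL system \eqref{sys} has bounded dynamics. The threshold $\epsilon_*$ does not depend on the dimension, the domain size, or the coefficients $a$ and $b$, and it is attained by spatially uniform solutions. Spatial structure therefore cannot cause unbounded growth unless the kinetics already allow it. At fixed $\alpha_1+\alpha_2<2$, asymmetry in the XPM parameters raises the threshold, an effect that the unweighted intensity of \cite{VKPB,VKK} does not detect.

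For amplitude death, Theorem \ref{T3} replaces a local single-mode calculation by an inequality valid for every solution on a periodic box. Apart from the parameters, it involves only the spatial mean intensities, and it places no restriction on the zeros, phase or temporal behavior of the surviving wavefunction. Some hypothesis on $v$ is unavoidable, since $v\equiv0$ is invariant and allows $u$ to persist. Theorem \ref{T4} gives open sets of initial data for which the hypothesis holds.

Several questions remain. The constants in Section \ref{death} depend on $L$ and have not been evaluated, so we do not locate the onset of amplitude death at moderate XPM values such as those simulated in \cite{VKPB}. We have not shown that typical solutions satisfy the hypothesis on $v$ when the scalar equation has no attractor avoiding zero. We also do not know whether $\alpha_2^2$ can be replaced by a lower power in \eqref{floor}. Finally, Theorem \ref{T2} excludes the borderline parameters, and the weights of Section \ref{weights} are special to two components. It would be interesting to know whether, with three or more wavefunctions, spatial structure can lower the threshold below its kinetic value.

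\end{document}
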